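\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\D}{\mathscr{D}}
\newcommand{\DG}{\D_G(G)}
\newcommand{\DGp}{\D_{G'}(G')}
\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ru}{\mathscr{R}_u}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\indg}{\ind_{G'}^G}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}

\title{Supports of Idempotents and Drinfeld's Conjecture\\ for Solvable Groups}
\author{Claude}
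\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of Deshpande's theorem that Drinfeld's conjecture on minimal idempotents in $\DG$ holds when $G^\circ$ is solvable. The new point is that every idempotent in $\DG$, for any affine algebraic group $G$, is supported on the common kernel of the characters of $G^\circ$. This comes from two counting arguments applied to the isomorphisms $A^{\ast n}\cong A$. For solvable $G^\circ$ it confines all idempotents to the unipotent radical, and the minimality of Heisenberg idempotents follows in a few lines. Perverse sheaves, the Mellin transform, modular categories and torus actions on biextensions are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be an affine algebraic group in characteristic $p>0$. Boyarchenko and Drinfeld \cite{B,BD} built their theory of character sheaves on unipotent groups on a description of the minimal idempotents in the equivariant derived category $\DG$: they are exactly the objects induced from admissible pairs. Drinfeld conjectured that such a description is valid for every $G$. Deshpande \cite{De2} proved this when the neutral component $G^\circ$ is solvable, and went on to construct character sheaves on these groups in \cite{De3}. We give a simpler proof of his theorem.

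\subsection{Notation and conventions}

The ground field $\mathtt{k}$ is algebraically closed of characteristic $p$, and $l\neq p$ is a prime. As in \cite{BD,De2}, varieties and affine algebraic groups are replaced by their perfectizations, which does not affect \'etale sheaves. Subgroups are closed, points are $\mathtt{k}$-points, and Tate twists are trivialized.

We put $\D(X)=D^b_c(X,\Ql)$. Its Hom spaces are finite dimensional. If $G$ acts on $X$, then $\D_G(X)$ is the corresponding category for the quotient stack. Forgetful functors, which detect zero objects and isomorphisms, are omitted from the notation, and so is extension by zero. The \emph{support} of a complex is the set of points where its stalk is non-zero.

The group $G$ acts on itself by conjugation. Convolution is $M\ast N=\mu_!(M\boxtimes N)$, where $\mu$ is the multiplication. We write $\delta_g$ for the delta-sheaf at $g$ and ${}^gM=\delta_g\ast M\ast\delta_{g^{-1}}$. The automorphism
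\begin{equation}\label{tau}
\tau(g,h)=(ghg^{-1},g)
\end{equation}
of $G\times G$ satisfies $\mu\tau=\mu$, and $\tau^*(A\boxtimes M)\cong M\boxtimes A$ for $A\in\DG$ and $M\in\D(G)$. Hence $A\ast M\cong M\ast A$. This is the source of the braiding on $\DG$.

\subsection{Main goal}

The hard part of \cite{De2} is the minimality of a Heisenberg idempotent $e$. It is proved there by determining the category in which $e$ is the unit. For $G^\circ=UT$, a study of torus actions on biextensions gives an equivalence $e\D_U(G^\circ)\cong e\D_U(U)\boxtimes\D(T)$. The other components of $G$ are handled with the semisimplicity and rigidity theorems of \cite{De1}. Finally, idempotents in $\D(T)$ are classified using the Mellin transform and the Tannakian theory of Gabber and Loeser \cite{GL}.

Our goal is to avoid all of this by looking only at the support of an idempotent $A$. Since $A^{\ast n}\cong A$, neither the stalks of $A^{\ast n}$ nor the spaces $\Hom(A^{\ast n},A^{\ast n}[1])$ can grow with $n$. The first bound disposes of finite groups and the second disposes of tori. These two arguments, given in \S\ref{supports}, are the new part of the paper and can be read independently of the rest. The second is modeled on the elementary fact that a derivation of a commutative ring kills idempotents. Our derivation is the cup product with a class in $H^1$, an operator familiar from generic vanishing theory \cite{GrL}. We neither use nor reprove the equivalence of categories above, which has other applications in \cite{De3}.

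The reduction to the Heisenberg case follows the Mackey theory and the reduction process of \cite{B,BD}, as adapted to general groups in \cite{De2}. These ideas are theirs. We include full proofs, arranged so that a single induction suffices and so that the Fourier--Deligne transform is needed only through one computation of stalks. Besides the formalism of $l$-adic sheaves and basic facts about algebraic groups, we quote only the statements on Serre duality in \S\ref{serre}, which are also used in \cite{De2}. In particular, the unipotent case of the conjecture is not assumed.

\section{Definitions and main results}

\subsection{Idempotents}\label{idem}

An object $f\in\DG$ is an \emph{idempotent} if $f\ast f\cong f$. Its Hecke subcategory $f\DG$ is the full subcategory of those $N$ with $f\ast N\cong N$. A non-zero idempotent $f$ is \emph{minimal} if $f\ast A$ is isomorphic to $0$ or $f$ for every idempotent $A$. Equivalently, $0$ and $f$ are the only idempotents in $f\DG$.

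We call an arrow an \emph{$N$-isomorphism} if it becomes invertible after convolution with $N$, that is, if its cone annihilates $N$.

\begin{defn}[{\cite[\S2.3]{De2}}]\label{lc}
An object $c\in\DG$ is a \emph{closed idempotent} if there is a $c$-isomorphism $\delta_1\to c$. An object $f\in\DG$ is a \emph{locally closed idempotent} if there are $f$-isomorphisms
\[
\delta_1\longrightarrow c\longleftarrow f,
\]
the first of which is also a $c$-isomorphism.
\end{defn}

Such an $f$ is an idempotent. For $N\in f\DG$ the arrows $N\to c\ast N\leftarrow f\ast N$ are functorial isomorphisms, so $f\DG$ is a braided monoidal category with unit $f$.

\subsection{Serre duality}\label{serre}

Let $Z$ be a connected unipotent group. A rank one local system $\cN$ on $Z$ is \emph{multiplicative} if $\mu^*\cN\cong\cN\boxtimes\cN$. We always trivialize such local systems, and families of them, along $1\in Z$. They then have no automorphisms, so the invariant ones carry canonical equivariant structures. The convolution of $\cN$ with the constant sheaf is isomorphic both to $\Ql\otimes R\Gamma_c(Z,\cN)$ and to $\cN\otimes R\Gamma_c(Z,\cN^{-1})$. Therefore
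\begin{equation}\label{orth}
R\Gamma_c(Z,\cN)=0\quad\text{if $\cN$ is non-trivial.}
\end{equation}
We use the following facts.

\begin{itemize}
\item[(S1)] (\cite{Be}, \cite[Appendix A]{B}, \cite[\S3.1]{BD}.) Families of multiplicative local systems on $Z$ are classified by a commutative unipotent group $Z^*$, with a universal family $\sE$ on $Z\times Z^*$. If $H\subset Z$ is connected and normal, the kernel of $Z^*\to H^*$ is $(Z/H)^*$. If $Z$ is commutative, then $Z^*$ is connected of dimension $\dim Z$, and $\sE$ identifies $Z$ with $Z^{**}$.

\item[(S2)] (\cite[Appendix A.13]{B}.) Let $H\subset C$ be connected normal subgroups of a connected unipotent group $U$ with $[U,C]\subset H$, and let $\cL\in H^*$ be $U$-invariant. The pullback of $\cL$ to $U\times C$ along $(u,v)\mapsto vuv^{-1}u^{-1}$ descends to a family on $U/H\times C/H$, classified by a homomorphism $\phi_\cL:U/H\to(C/H)^*$.

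\item[(S3)] (\cite[Prop.~7.7]{B}.) Let $H\subset Z$ be a connected subgroup containing $[Z,Z]$. Then $\cL\in H^*$ extends to an element of $Z^*$ if and only if its pullback along the commutator map $Z\times Z\to H$ is trivial.
\end{itemize}

By the universal property, a group acting on $Z$ by automorphisms also acts on $Z^*$, and $\sE$ is equivariant.

\subsection{Admissible pairs}

A \emph{pair} $(H,\cL)$ for $G$ consists of a connected unipotent subgroup $H\subset G$ and an element $\cL\in H^*$. We write $(H,\cL)\geq(Z,\cN)$ if $H\supset Z$ and $\cL|_Z\cong\cN$. The \emph{normalizer} $G'$ of a pair is its stabilizer under conjugation. It contains $H$.

\begin{defn}[Drinfeld; see {\cite[\S2.6]{De2}}]
A pair satisfies the \emph{Mackey condition} if, for each $g\notin G'$, the restrictions of $\cL$ and ${}^g\cL$ to $(H\cap{}^gH)^\circ$ are not isomorphic. Let $U=\Ru(G')$ be the unipotent radical of $G'$. The pair is \emph{admissible} if it satisfies the Mackey condition, $U/H$ is commutative, and $\phi_\cL:U/H\to(U/H)^*$ is an isogeny. An admissible pair with $G'=G$ is called \emph{Heisenberg}.
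\end{defn}

For any subgroup $G'\subset G$, restriction to the base point is an equivalence $\D_G(G/G'\times G)\cong\D_{G'}(G)$. Let $\widetilde M$ correspond to $M\in\DGp\subset\D_{G'}(G)$. \emph{Induction} is defined by $\indg M=\pr_!\widetilde M\in\DG$, where $\pr$ is the projection to $G$. To a pair with normalizer $G'$ we attach the objects
\[
e_\cL=\cL\otimes\K_H\in\DGp,\qquad f_\cL=\indg e_\cL\in\DG,
\]
where $\K_H\cong\Ql[2\dim H]$ is the dualizing complex.\footnote{This isomorphism is equivariant, because a group acting on a perfect irreducible variety acts trivially on its top cohomology with compact supports. Indeed, that action is by integral powers of $p$ and factors through the finite group of components.}

\subsection{Main results}

In \S\ref{induction} and \S\ref{existence} we carry out the reduction to the Heisenberg case for an arbitrary group. In \S\ref{supports} we prove

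\begin{thm}\label{support}
Let $G$ be any affine algebraic group and $A\in\DG$ an idempotent. Then $A$ is supported on the intersection of the kernels of all characters $G^\circ\to\Gm$. In particular, if $G^\circ$ is solvable, then $A$ is supported on $\Ru(G)$.
\end{thm}

From this we deduce in \S\ref{solvable} the main theorem of \cite{De2}.

\begin{thm}[Deshpande]\label{main}
Suppose that $G^\circ$ is solvable.
\begin{itemize}
\item[(i)] For each admissible pair $(H,\cL)$, with normalizer $G'$, the object $f_\cL$ is a locally closed idempotent, and $\indg:e_\cL\DGp\to f_\cL\DG$ is a braided monoidal equivalence.
\item[(ii)] For each admissible pair $(H,\cL)$, the idempotent $f_\cL$ is minimal.
\item[(iii)] Each minimal idempotent in $\DG$ is isomorphic to $f_\cL$ for some admissible pair $(H,\cL)$.
\end{itemize}
\end{thm}

\section{Idempotents and induction}\label{induction}

\subsection{Idempotents attached to pairs}

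We regard $F\in\D(S\times G)$ as a family of objects $F_s\in\D(G)$, and we write $\int_SF_s$ for its pushforward with compact supports to $G$.

\begin{lem}\label{vanish}
Let $P,Q\in\D(G)$. If $P\ast F_s\ast Q=0$ for all $s\in S$, then $P\ast(\int_SF_s)\ast Q=0$.
\end{lem}

\begin{proof}
Push $P\boxtimes F\boxtimes Q$ forward to $S\times G$ by multiplying the three group coordinates. By base change the result is the family $P\ast F_s\ast Q$, so it is zero. Now push it forward to $G$.
\end{proof}

\begin{lem}\label{pairs}
Let $(H,\cL)$ and $(Z,\cN)$ be pairs, and let $G_1$ be a subgroup normalizing $(H,\cL)$.
\begin{itemize}
\item[(i)] For $M\in\D_{G_1}(H)$ we have $e_\cL\ast M\cong e_\cL\otimes R\Gamma_c(H,\cL^{-1}\otimes M)$ in $\D_{G_1}(H)$, functorially in $M$.
\item[(ii)] The object $e_\cL$ is a closed idempotent. If $(H,\cL)\geq(Z,\cN)$ and $G_1$ normalizes both pairs, then $e_\cL\ast e_\cN\cong e_\cL$ in $\D_{G_1}(H)$.
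\item[(iii)] If $\cL$ and $\cN$ are not isomorphic on $J=(H\cap Z)^\circ$, then $e_\cL\ast e_\cN=0$.
\end{itemize}
\end{lem}

\begin{proof}
In the coordinates $(xy,y)$ on $H\times H$, multiplicativity identifies $\cL\boxtimes M$ with $\cL\boxtimes(\cL^{-1}\otimes M)$. This gives (i). The trivialization of $\cL$ at $1$ gives by adjunction an arrow $\delta_1\to e_\cL$. The functor $R\Gamma_c(H,\cL^{-1}\otimes-)$ takes this arrow to the isomorphism $\Ql\to R\Gamma_c(H,\K_H)$, and it takes $e_\cN$ to $R\Gamma_c(Z,\K_Z)=\Ql$. So (ii) follows from (i).

In (iii), a fiber of the multiplication $H\times Z\to G$ is a finite disjoint union of sets $\{(xj,j^{-1}y):j\in J\}$. On each of them $\cL\boxtimes\cN$ is isomorphic to $\cL|_J\otimes\cN^{-1}|_J$, and \eqref{orth} applies.
\end{proof}

\subsection{Induction under the Mackey condition}

We first record the formal properties of induction. Let $M,M'\in\DGp$. By base change,
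\[
\indg M=\int_{gG'\in G/G'}{}^gM,\qquad
\indg M\ast\indg M'=\int_{(gG',\,g'G')\in(G/G')^2}{}^gM\ast{}^{g'}M'.
\]
Restricting the first integral to the base point and the second to the diagonal, we obtain functorial arrows
\[
\rho:\indg M\to M\ \text{ in }\D_{G'}(G),\qquad
\varphi:\indg M\ast\indg M'\to\indg(M\ast M')\ \text{ in }\DG.
\]
The arrow $\varphi$ is the weak semigroupal structure of \cite{BD,De2}. It is associative, because for three factors both composites are the restriction to the small diagonal. It also respects the braidings (cf.~\cite[Appendix B]{BD}). Indeed, $\widetilde M$ and $\widetilde{M'}$ are supported on $\{(x,g)\in G/G'\times G:gx=x\}$. On the square of this variety $\tau$ lifts to
\[
((x,g),(y,h))\mapsto((gy,ghg^{-1}),(x,g)),
\]
which preserves the locus $x=y$ and restricts over the base point to the map $\tau$ for $G'$.

Finally, $\indg$ is the pushforward with compact supports along the map from the adjoint quotient stack of $G'$ to that of $G$. So induction is transitive. Moreover, base change and the projection formula give, functorially in $N\in\DG$,
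\begin{equation}\label{proj}
(\indg M)\ast N\cong\pr_!\bigl(\widetilde{M\ast N}\bigr),
\end{equation}
where $M\ast N$ is formed in $\D_{G'}(G)$.

\begin{prop}[{cf.~\cite[\S5.8]{B}, \cite[\S4.2]{De2}}]\label{mackey}
Let $(H,\cL)$ be a pair satisfying the Mackey condition, with normalizer $G'$. Put $e=e_\cL$ and $f=f_\cL$.
\begin{itemize}
\item[(i)] For $N\in\DG$ we have $e\ast N\in e\DGp$ and, functorially, $\indg(e\ast N)\cong f\ast N$.
\item[(ii)] For $M,M'\in e\DGp$ the arrows $\id_e\ast\rho$ and $\varphi$ are isomorphisms.
\item[(iii)] The object $f$ is an idempotent. The functor $\indg:e\DGp\to f\DG$ is bijective on isomorphism classes of objects and of idempotents. In particular $f\neq0$, and $f\ast N=0$ if and only if $e\ast N=0$.
\item[(iv)] If $f$ is locally closed, this functor is a braided monoidal equivalence.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{pairs}(iii), $e\ast\delta_g\ast e=0$ for $g\notin G'$. Since $N|_{G-G'}=\int_{G-G'}N_g\otimes\delta_g$, Lemma \ref{vanish} gives $e\ast(N|_{G-G'})\ast e=0$. Hence
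\[
e\ast N\cong e\ast e\ast N\cong e\ast N\ast e\cong e\ast(N|_{G'})\ast e
\]
is supported on $G'$. Now (i) follows from \eqref{proj}.

In (ii) we have $M\cong M\ast e$ and $M'\cong e\ast M'$, so ${}^gM\ast{}^{g'}M'=0$ whenever $gG'\neq g'G'$. Thus the integral over the complement of the diagonal vanishes, and $\varphi$ is invertible. Likewise $e\ast{}^gM=0$ for $g\notin G'$, so $e$ annihilates the cone of $\rho$ by Lemma \ref{vanish}.

By (ii), $f\ast\indg M\cong\indg M$ for $M\in e\DGp$. So $f$ is an idempotent, and $\indg$ is a functor $e\DGp\to f\DG$ that respects convolution and braidings. By (i) and (ii), its two composites with the functor $N\mapsto e\ast N$ are isomorphic to $e\ast-$ on $e\DGp$ and to $f\ast-$ on $f\DG$. These functors fix every isomorphism class, which proves (iii). If $f$ is locally closed, they are both isomorphic to the identity by \S\ref{idem}, which proves (iv).
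\end{proof}

\subsection{Locally closed idempotents}

Local closedness is transitive in the following sense.

\begin{lem}[{cf.~\cite[\S2.3.2]{De2}}]\label{trans}
Let $f\in\DG$ be a locally closed idempotent. Let $f\to d\leftarrow f'$ be $f'$-isomorphisms in $f\DG$, the first of which is also a $d$-isomorphism. Then $f'$ is a locally closed idempotent in $\DG$.
\end{lem}

\begin{proof}
Choose $\delta_1\to c\leftarrow f$ as in Definition \ref{lc}. Let $P$, $Q$, $R$ be cones of $\delta_1\to c$, $f\to c$, $f\to d$ respectively. Then $P$ and $Q$ annihilate $f$, hence also $d$, $f'$ and $R$. Moreover $P\ast c=R\ast d=R\ast f'=0$. Let $c'$ be a cone of $R[-1]\to f\to c$. The octahedral axiom gives distinguished triangles
\[
c\to c'\to R,\qquad d\to c'\to Q.
\]
The first shows that $P\ast c'=0$ and the second that $R\ast c'=0$. So all four arrows in $\delta_1\to c\to c'\leftarrow d\leftarrow f'$ are $f'$-isomorphisms, and the first two are $c'$-isomorphisms.
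\end{proof}

\section{Existence of admissible pairs}\label{existence}

The arguments of this section are adapted from \cite[\S4, \S7]{BD} and \cite[\S4.3, \S5]{De2}.

\subsection{Extensions of a pair}

Let $(H,\cL)$ be a pair normalized by $G$.

\begin{lem}\label{extend}
If $(H,\cL)$ is not admissible, there is a connected unipotent normal subgroup $Z\supsetneq H$ of $G$ such that $Z/H$ is commutative and $\cL$ extends to an element of $Z^*$.
\end{lem}

\begin{proof}
Let $U=\Ru(G)$ and let $C/H$ be the neutral component of the center of $U/H$. Consider the $G$-equivariant homomorphism $\phi_\cL:U/H\to(C/H)^*$ of (S2). If its kernel were finite, then $C=U$ by dimension and the pair would be admissible. So $N=(\ker\phi_\cL)^\circ$ is non-trivial. The last non-trivial term of the sequence $N\supset[U/H,N]\supset[U/H,[U/H,N]]\supset\cdots$ is connected, $G$-stable and central in $U/H$. Call it $Z/H$. It lies in both $C/H$ and $\ker\phi_\cL$, so $\cL$ extends to $Z$ by (S3).
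\end{proof}

Fix such a $Z$, and let $X\subset Z^*$ be the set of extensions of $\cL$. It is a $G$-stable coset of $(Z/H)^*$. Since $Z$ is normal, each pair $(Z,\cN)$ satisfies the Mackey condition.

\begin{lem}\label{orbit}
\begin{itemize}
\item[(i)] If $M\in\D(G)$ and $e_\cL\ast M\neq0$, then $e_\cN\ast M\neq0$ for some $\cN\in X$.
\item[(ii)] For each $\cN\in X$, the idempotent $f_\cN$ is locally closed.
\end{itemize}
\end{lem}

\begin{proof}
For a $G$-stable locally closed subset $Y\subset X$, put
\[
e_Y=\K_Z\otimes\pr_!(\sE|_{Z\times Y})=\int_{\cN\in Y}e_\cN\in\DG.
\]
We claim that $e_X\cong e_\cL$ in $\DG$. For $z\in Z-H$, the restriction of $\sE$ to $\{z\}\times X\cong(Z/H)^*$ is a non-trivial multiplicative local system by (S1). So $e_X$ is supported on $H$ by \eqref{orth}. On $H\times X$ the family $\sE$ is equivariantly the pullback of $\cL$, and $R\Gamma_c(X,\Ql)=\Ql[-2\dim Z/H]$ with the trivial $G$-action. This proves the claim, and (i) follows from Lemma \ref{vanish}.

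For (ii), let $G_1$ be the stabilizer of $\cN$ and $O\cong G/G_1$ its orbit. Then $e_O\cong f_\cN$ by the definition of induction. The orbit is open in its closure $\overline O\subset X$, so we have arrows
\[
\delta_1\longrightarrow e_\cL\cong e_X\longrightarrow e_{\overline O}\longleftarrow e_O.
\]
The cone of the first arrow annihilates every $e_Y$, by Lemmas \ref{pairs}(ii) and \ref{vanish}. The cones of the other two are $e_{X-\overline O}[1]$ and $e_{\overline O-O}$. By Lemma \ref{pairs}(iii) and two applications of Lemma \ref{vanish}, $e_Y\ast e_{Y'}=0$ whenever $Y$ and $Y'$ are disjoint. Hence $\delta_1\to e_{\overline O}\leftarrow e_O$ satisfies Definition \ref{lc}.
\end{proof}

\subsection{The reduction process}

\begin{prop}\label{reduction}
Let $(H_0,\cL_0)$ be a pair normalized by $G$, and let $M\in\DG$ satisfy $e_{\cL_0}\ast M\neq0$. Then there is an admissible pair $(H,\cL)\geq(H_0,\cL_0)$ such that $e_\cL\ast M\neq0$ and $f_\cL$ is locally closed.
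\end{prop}

\begin{proof}
We use induction on $\dim G/H_0$. If $(H_0,\cL_0)$ is admissible we are done, since $f_{\cL_0}=e_{\cL_0}$ is closed. Otherwise Lemmas \ref{extend} and \ref{orbit} give a strictly larger pair $(Z,\cN)$, with $Z$ normal in $G$, such that $e_\cN\ast M\neq0$ and $f_\cN$ is locally closed. Let $G_1$ be its normalizer. By Proposition \ref{mackey}(i), $e_\cN\ast M$ lies in $e_\cN\D_{G_1}(G_1)$.

Apply the induction hypothesis to $G_1$, $(Z,\cN)$ and $e_\cN\ast M$. We get a pair $(H,\cL)\geq(Z,\cN)$ which is admissible for $G_1$, with normalizer $G'$ in $G_1$, such that
\[
e_\cL\ast M\cong e_\cL\ast e_\cN\ast M\neq0
\]
and $f_1=\ind_{G'}^{G_1}e_\cL$ is locally closed in $\D_{G_1}(G_1)$. For $g\notin G_1$, the local systems $\cL$ and ${}^g\cL$ already differ on $Z\subset(H\cap{}^gH)^\circ$. So $G'$ is the normalizer of $(H,\cL)$ in $G$, and the pair is admissible for $G$.

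Choose $\delta_1\to c\leftarrow f_1$ as in Definition \ref{lc}. By Proposition \ref{mackey}(i), $f_1\ast e_\cN\cong\ind_{G'}^{G_1}(e_\cL\ast e_\cN)\cong f_1$. Convolving the diagram with $e_\cN$ and applying $\ind_{G_1}^G$, we therefore obtain a diagram $f_\cN\to d\leftarrow f_\cL$ in $f_\cN\DG$. It satisfies the hypotheses of Lemma \ref{trans}, because $\ind_{G_1}^G$ respects convolution on $e_\cN\D_{G_1}(G_1)$ by Proposition \ref{mackey}(ii). Hence $f_\cL$ is locally closed.
\end{proof}

\section{Supports of idempotents}\label{supports}

In this section $G$ is arbitrary and $A\in\DG$ is an idempotent. All computations take place in $\D(G)$. The equivariance of $A$ enters only through the map $\tau$ of \eqref{tau}.

\subsection{Idempotents supported on finitely many cosets}

\begin{lem}\label{cosets}
Let $N\subset G$ be a normal subgroup. If the support of $A$ has finite image $S$ in $G/N$, then $A$ is supported on $N$.
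\end{lem}

\begin{proof}
Write $A=\bigoplus_{\gamma\in S}A_\gamma$, where $A_\gamma$ is the restriction of $A$ to the coset $\gamma$. Let $b$ be a bound for the total dimension of the cohomology of the stalks of $A$, and let $n>b$.

Fix $\gamma\in S$, and put $P=A_\gamma$ and $Q=\bigoplus_{\gamma'\neq\gamma}A_{\gamma'}$. The object $P\ast P$ is supported on the coset $\gamma^2$, while $P\ast Q$ and $Q\ast P$ are supported away from it. So the isomorphism $A\ast P\cong P\ast A$ gives $Q\ast P\cong P\ast Q$, and hence
\[
A\cong A^{\ast n}\cong\bigoplus_{i=0}^n\bigl(P^{\ast i}\ast Q^{\ast(n-i)}\bigr)^{\oplus\binom ni}.
\]
For $0<i<n$ we have $\binom ni\geq n>b$, so $P^{\ast i}\ast Q^{\ast(n-i)}=0$. A product $A_{\gamma_1}\ast\cdots\ast A_{\gamma_n}$ whose indices are not all equal is a direct summand of such a term, with $\gamma=\gamma_1$. Therefore
\[
A\cong\bigoplus_{\gamma\in S}A_\gamma^{\ast n}.
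\]
Thus $S\subset\{\gamma^n:\gamma\in S\}$, and counting elements shows that the two sets are equal. This holds for all $n>b$, so each element of $S$ has finite order. Taking $n$ divisible by all these orders, we get $S\subset\{1\}$.
\end{proof}

\subsection{Idempotents and characters}

A class $\xi\in H^1(X,\Ql)=\Hom(\Ql,\Ql[1])$ defines an arrow $\xi_M=\xi\otimes\id_M:M\to M[1]$ for each $M\in\D(X)$. This arrow is linear in $\xi$ and functorial in $M$. For a morphism $q:X'\to X$ and $M'\in\D(X')$, the projection formula identifies $q_!((q^*\xi)_{M'})$ with $\xi_{q_!M'}$.

\begin{lem}\label{characters}
A character $\chi:G\to\Gm$ takes only finitely many values on the support of $A$.
\end{lem}

\begin{proof}
Let $\kappa\in H^1(G,\Ql)$ be the Kummer class of the invertible function $\chi$. We first show that $\kappa_A=0$. Let $\kappa_i\in H^1(G^n,\Ql)$ be the pullback of $\kappa$ from the $i$-th factor. Since $\chi$ is a character, on $G^2$ we have $\mu^*\kappa=\kappa_1+\kappa_2$, and $\tau^*$ interchanges $\kappa_1$ and $\kappa_2$. Let $\mu_n:G^n\to G$ be the multiplication, and let $R_n$ be the kernel of the linear map
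\[
\partial:\Ql^{\,n}\to\Hom(A^{\ast n},A^{\ast n}[1]),\qquad
\partial(a_1,\dots,a_n)=\mu_{n!}\bigl((a_1\kappa_1+\dots+a_n\kappa_n)_{A^{\boxtimes n}}\bigr).
\]
These subspaces have three properties.
\begin{itemize}
\item[(a)] $R_n$ is stable under permutations. Indeed, $\tau$ applied to two adjacent factors preserves $\mu_n$ and the isomorphism class of $A^{\boxtimes n}$, and it interchanges the corresponding classes $\kappa_i$.
\item[(b)] If $a\in R_n$, then $(0,a)\in R_{n+1}$. Indeed, the K\"unneth formula identifies $\partial(0,a)$ with $\id_A\ast\,\partial(a)$.
\item[(c)] $(a_1,a_2,\dots,a_n)\in R_n$ if and only if $(a_1,a_1,a_2,\dots,a_n)\in R_{n+1}$. Indeed, the second class is the pullback of the first along $\mu\times\id:G^{n+1}\to G^n$, and $(\mu\times\id)_!A^{\boxtimes(n+1)}\cong A^{\boxtimes n}$ because $A$ is an idempotent.
\end{itemize}
Take $n>\dim\Hom(A,A[1])$. Since $A^{\ast n}\cong A$, there is a non-zero $a\in R_n$, and by (a) we may assume that $a_1=1$. By (b) and (c),
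\[
(1,1,a_2,\dots,a_n)-(0,1,a_2,\dots,a_n)=(1,0,\dots,0)\in R_{n+1}.
\]
So $R_{n+1}$ is the whole space by (a), and in particular it contains $(1,\dots,1)$. Applying (c) repeatedly, we get $1\in R_1$. This says that $\kappa_A=0$.

Let $0\to\Ql\to\cU\to\Ql\to0$ be the extension of local systems with class $\kappa$. Since $\kappa_A=0$, the arrow $\cU\otimes A\to A$ has a section. Partition the support of $A$ into finitely many connected normal locally closed subvarieties on which the cohomology sheaves of $A$ are local systems. On any one of them, say $S$, some cohomology sheaf $F$ is non-zero, and we obtain a section $F\to\cU|_S\otimes F$. Its trace over $F$ is a global section of $\cU|_S$ with image $\operatorname{rank}F\neq0$ in $\Ql$. Hence $\kappa|_S=0$.

But $\kappa|_S$ is the composite $\pi_1(S)\to\pi_1(\Gm)\twoheadrightarrow\mathbb{Z}_l\subset\Ql$. If $\chi|_S$ were non-constant, it would be dominant, the image of the first map would have finite index, and the composite would be non-zero. So $\chi$ is constant on each $S$.
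\end{proof}

\subsection{Proof of Theorem \ref{support}}

By Lemma \ref{cosets} with $N=G^\circ$, the object $A$ is supported on $G^\circ$. We may then regard it as an idempotent in $\D_{G^\circ}(G^\circ)$. For a character $\chi$ of $G^\circ$, Lemma \ref{characters} allows us to apply Lemma \ref{cosets} with $N=\ker\chi$, so $A$ is supported on $\ker\chi$. If $G^\circ$ is solvable, then $G^\circ/\Ru(G)$ is a torus, so these kernels intersect in $\Ru(G)$. \qed

\section{Solvable groups}\label{solvable}

We now suppose that $G^\circ$ is solvable. The same is then true for every subgroup of $G$.

\subsection{Heisenberg idempotents}

\begin{prop}\label{heis}
Let $(H,\cL)$ be a Heisenberg admissible pair for $G$. Then $e=e_\cL$ is minimal.
\end{prop}

\begin{proof}
Let $A\in e\DG$ be an idempotent. By Theorem \ref{support} it is supported on $U=\Ru(G)$. Let $u$ be a point of its support. As in \cite[Prop.~4.2]{De1}, we compute in two ways the pullback of $A$ along
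\[
U\to Hu,\qquad v\mapsto vuv^{-1}=(vuv^{-1}u^{-1})u.
\]
It is constant, because $A$ is equivariant. On the other hand $A|_{Hu}\cong e\ast(A|_{Hu})$, so after translating by $u$, Lemma \ref{pairs}(i) identifies $A|_{Hu}$ with $\cL\otimes A_u$. The pullback is therefore also $\phi_\cL(u)\otimes A_u$. Since $A_u\neq0$, the local system $\phi_\cL(u)$ is trivial. The kernel of $\phi_\cL$ is finite, so the support of $A$ meets only finitely many cosets of $H$. By Lemma \ref{cosets}, $A$ is supported on $H$.

Now Lemma \ref{pairs}(i) gives $A\cong e\ast A\cong e\otimes V$ in $\DG$, with $V\in\D_G(\mathrm{pt})$. Then $A\ast A\cong e\otimes V\otimes V$, and restriction to $1\in G$ shows that $V\otimes V\cong V$ in $\D_G(\mathrm{pt})$. The Poincar\'e polynomial of $V$ thus equals its own square. So either $V=0$, or $V$ is a one-dimensional representation of $\pi_0(G)$ placed in degree $0$. In the second case $V\otimes V\cong V$ forces the representation to be trivial. Hence $A=0$ or $A\cong e$.
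\end{proof}

\subsection{Proof of Theorem \ref{main}}

An admissible pair $(H,\cL)$ is Heisenberg for its normalizer $G'$. So $e_\cL$ is minimal in $\DGp$ by Proposition \ref{heis}, and $f_\cL$ is minimal in $\DG$ by Proposition \ref{mackey}(iii). This proves (ii).

Let $f\in\DG$ be a minimal idempotent. Apply Proposition \ref{reduction} to $M=f$ and the pair $(\{1\},\Ql)$. We get an admissible pair $(H,\cL)$ such that $f_\cL$ is locally closed and $e_\cL\ast f\neq0$. Then $f_\cL\ast f\neq0$ by Proposition \ref{mackey}(iii). Both factors are minimal, so $f\cong f_\cL\ast f\cong f_\cL$. This proves (iii), and it also shows that every minimal idempotent is locally closed.

By (ii), it follows that $f_\cL$ is locally closed for \emph{every} admissible pair. Proposition \ref{mackey}(iv) now gives (i). \qed

\section{A remark on general groups}

Solvability was used only to place the support of $A$ inside $U$ in Proposition \ref{heis}. So the argument also recovers the result of \cite{De2} that Drinfeld's conjecture follows from the minimality of Heisenberg idempotents. Theorem \ref{support} narrows that question further. For any $G$, an idempotent $A\in e\DG$ is supported on $G_0=\Ru(G)[G^\circ,G^\circ]$, and the pair $(H,\cL)$ is Heisenberg for $G_0$. If $e$ is minimal in $\D_{G_0}(G_0)$, then $A$ is supported on $H$, and the last paragraph of the proof of Proposition \ref{heis} applies. To prove the conjecture for all affine groups, it would therefore suffice to treat Heisenberg idempotents on connected groups $G$ with $G/\Ru(G)$ semisimple. We do not settle that case here.

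\end{document}
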